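\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{The difference property on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

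\begin{abstract}
By a theorem of de Bruijn, a real function whose differences are all continuous is the sum of a continuous function and an additive one. This is known to remain true on locally compact abelian groups and on compact groups. We show that it fails on general locally compact groups, and that it holds on a connected one exactly when the commutator subgroup is closed. Laczkovich's theorem on measurable differences is shown to extend to a second countable group if and only if de Bruijn's does. We also find all functions with continuous right differences on a simply connected Lie group: modulo continuous and additive functions, they are parametrized by one derivation of the field $\R$ for each dimension of the commutator subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Two conjectures of P.~Erd\H{o}s, proved by N.G.~de Bruijn \cite{dB} and M.~Laczkovich \cite{La}, describe what the finite differences of a function say about it when nothing, not even measurability, is assumed of the function itself.

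De Bruijn showed that if $f:\R\to\R$ and $x\mapsto f(x+h)-f(x)$ is continuous for every $h$, then
\begin{equation}\label{dec1}
f=\varphi+H
\end{equation}
with $\varphi$ continuous and $H$ additive. Laczkovich showed that if the differences are Lebesgue measurable, then
\begin{equation}\label{dec2}
f=\varphi+H+S
\end{equation}
with $\varphi$ measurable, $H$ additive, and each difference of $S$ equal to zero almost everywhere. The literature that grew out of these results is surveyed in \cite{LaS}.

On a group there are right differences $f(xh)-f(x)$ and left differences $f(hx)-f(x)$. If both are required to be continuous, then (\ref{dec1}) holds on locally compact abelian groups and on compact groups, by work of F.W.~Carroll \cite{C} and of Carroll and F.S.~Koehl \cite{CK}. To our knowledge it has remained open whether (\ref{dec1}) and (\ref{dec2}) hold on every locally compact group.

We answer both questions in the negative, with a nilpotent Lie group of dimension four (Remark \ref{examples}). For an arbitrary locally compact group the obstruction to (\ref{dec1}) is a group of cohomology classes (Proposition \ref{criterion}). For a connected group we prove that it vanishes if and only if the commutator subgroup is closed (Theorem \ref{connected}). On second countable groups there is no further obstruction to (\ref{dec2}) (Theorem \ref{measurable} and Corollary \ref{weak}); for the real line this gives a short proof of Laczkovich's theorem.

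The problem is harder when only the right differences are assumed continuous. Let $D$ be a nonzero derivation of the field $\R$. On the Heisenberg group, with the law
\begin{equation}\label{heis}
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
\end{equation}
the function $D(z)-yD(x)$ has continuous right differences and is not of the form (\ref{dec1}). Theorem \ref{main} says that this is the only phenomenon that can occur. On a simply connected Lie group with Lie algebra $\g$, the functions with continuous right differences are exactly
$$
f(x)=\varphi(x)+H(x)+\sum_{j=1}^{\dim[\g,\g]}\lambda_j\big(D_j(\rho(x))\,\rho(x)^{-1}\big).
$$
Here the matrix representation $\rho$ and the linear functionals $\lambda_j$ depend only on the group, and the derivations $D_j$ are determined by $f$. It follows that the one-sided form of de Bruijn's theorem holds on a connected locally compact group only if the group is abelian. The proof also gives an automatic continuity theorem for affine actions of connected Lie groups (Corollary \ref{auto}).

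Some of the ingredients have a history. Derivations are a classical source of discontinuous homomorphisms of algebraic groups, see A.~Borel and J.~Tits \cite{BT}. The three-dimensional case of Lemma \ref{LemSU2} is essentially B.~Jessen's computation in the theory of Dehn invariants \cite{J}, see also \cite{DS}. The comparison between the cohomology of a Lie group and that of the underlying discrete group is studied in \cite{Mi}. Our proof of Theorem \ref{main} reduces differences on the group to one-dimensional ones by telescoping along finite products of exponentials, a technique used for Poincar\'e inequalities in \cite{Va} and \cite{Ba}. Since the modules here are infinite-dimensional and the groups need not be algebraic, we extract the algebraic structure from these products directly, by restricting to rational parameters and rescaling.

All topological groups are Hausdorff. We write $e$ for the identity of $G$, and $G'$ for the subgroup generated algebraically by the commutators. An \emph{additive} function on $G$ is a homomorphism into $(\R,+)$, continuous or not. These form the space $\Hom(G,\R)$, while $C(G)$ is the space of continuous real functions. Simply connected groups are understood to be connected, and our reference for their structure is \cite{V}.

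\section{Differences and cocycles}

For $f:G\to\R$ we put
$$
\Delta_hf(x)=f(xh)-f(x),\qquad \nabla_hf(x)=f(hx)-f(x),
$$
$$
c_f(x,y)=f(xy)-f(x)-f(y).
$$
The operators $\Delta_h$ and $\nabla_k$ commute.

\begin{defi}[Difference property]
Let $\D_r(G)$ be the space of functions $f$ such that every $\Delta_hf$ is continuous, and $\D(G)$ the subspace on which every $\nabla_hf$ is continuous as well. The group $G$ has the difference property if $\D(G)=C(G)+\Hom(G,\R)$, and the one-sided difference property if $\D_r(G)=C(G)+\Hom(G,\R)$.
\end{defi}

\begin{defi}[Cocycles]
Let $G$ be locally compact and second countable. A $G$-module is a Polish abelian group $V$ with a jointly continuous action $U$ of $G$ by automorphisms. It is a Fr\'echet module if $V$ is a separable real Fr\'echet space. A cocycle is any map $b:G\to V$, continuous or not, such that
$$
b(gh)=b(g)+U(g)b(h)\qquad \forall\ g,h\in G .
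$$
\end{defi}

The basic example is $V=C(G)$, with $U(g)v(x)=v(xg)$ and $b(h)=\Delta_hf$ for some $f\in\D_r(G)$. A cocycle that is continuous at $e$ is continuous everywhere. We shall often use the identities
\begin{align}
b(g_1\cdots g_n)&=\sum_{j=1}^nU(g_1\cdots g_{j-1})\,b(g_j),\label{tele}\\
b(ghg^{-1})&=U(g)b(h)+\big(1-U(ghg^{-1})\big)b(g).\label{conj}
\end{align}

\begin{lem}\label{LemGraph}
Let $b:G\to V$ be a cocycle, and let $T_i:V\to V$ be continuous homomorphisms such that every $T_i\circ b$ is continuous. If $W=\bigcap_i\ker T_i$ is $G$-invariant, then $b$ is continuous as a map into $V/W$.
\end{lem}
\begin{proof}
The graph $\{(b(g)+W,g)\}$ is a subgroup of the Polish group $(V/W)\rtimes G$. It is closed, being defined by the equations $T_iv=T_ib(g)$. Its projection onto $G$ is then a continuous bijective homomorphism between Polish groups, hence a homeomorphism \cite[Theorem 1.2.6]{BK}.
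\end{proof}

The next statement is a vector-valued form of de Bruijn's theorem.

\begin{lem}[One-dimensional decomposition]\label{LemOne}
Let $V$ be a Fr\'echet $\R$-module and $b:\R\to V$ a cocycle. There is a unique additive map $A:\R\to V$ such that $A(1)=0$ and $b-A$ is continuous. Its values are fixed by the action.
\end{lem}
\begin{proof}
Uniqueness holds because a continuous additive map vanishing at $1$ is zero. Let $W$ be the space of fixed vectors. Since $(U(s)-1)b(t)=(U(t)-1)b(s)$, Lemma \ref{LemGraph} shows that $\bar b=b+W$ is continuous. Choose $w\in V$ whose class is $\bar w=\int_0^1\bar b(s)\,ds$. In $V/W$,
$$
(U(t)-1)\bar w=\int_0^1\big(\bar b(t+s)-\bar b(s)\big)ds-\bar b(t)=\int_0^tU(s)\bar b(1)\,ds-\bar b(t).
$$
So $b$ agrees modulo $W$ with the continuous cocycle
$$
b_0(t)=\int_0^tU(s)b(1)\,ds-(U(t)-1)w .
$$
The cocycle $A_0=b-b_0$ takes values in $W$, and is therefore additive. Put $A(t)=A_0(t)-tA_0(1)$.
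\end{proof}

\noindent\textsc{Derivations:} a derivation with values in a real vector space $V$ is an additive map $D:\R\to V$ with $D(st)=sD(t)+tD(s)$. It vanishes on the field $\F$ of real algebraic numbers, and it satisfies
\begin{equation}\label{chain}
D\big(\Psi(t_1,\dots,t_n)\big)=\sum_j\partial_j\Psi(t_1,\dots,t_n)\,D(t_j)
\end{equation}
for every rational function $\Psi$ over $\F$ that is regular at $(t_1,\dots,t_n)$. A continuous derivation is zero. The real-valued derivations form the space $\Der(\R)$. As $\R$ has uncountable transcendence degree over $\Q$, every countable set is annihilated by some nonzero $D\in\Der(\R)$.

Given $D\in\Der(\R)$ and a continuous representation $\rho:G\to GL_m(\R)$, we apply $D$ entrywise and set $z_{\rho,D}(x)=D(\rho(x))\rho(x)^{-1}$. The Leibniz rule gives
\begin{equation}\label{zcoc}
z_{\rho,D}(xh)=z_{\rho,D}(x)+\rho(x)\,z_{\rho,D}(h)\,\rho(x)^{-1},
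\end{equation}
so all the entries of $z_{\rho,D}$ belong to $\D_r(G)$.

\section{The de Bruijn--Carroll theorem}

In this section $G$ is any locally compact group. A function lies in $\D(G)$ precisely when $c_f$ is separately continuous, and we begin by improving this to joint continuity. We use the theorem of Ellis \cite{E}: a group with a locally compact Hausdorff topology in which multiplication is separately continuous is a topological group.

\begin{lem}\label{LemEllis}
A function $f$ belongs to $\D(G)$ if and only if $c_f$ is continuous on $G\times G$.
\end{lem}
\begin{proof}
Let $f\in\D(G)$. Give $E=\R\times G$ the product topology and the law
\begin{equation}\label{ext}
(s,x)(t,y)=\big(s+t+c_f(x,y),\,xy\big).
\end{equation}
The map $(s,x)\mapsto(s-f(x),x)$ is an algebraic isomorphism of $E$ onto the direct product of $\R$ and $G$, so $E$ is a group. By Ellis' theorem (\ref{ext}) is jointly continuous, and hence so is $c_f$. The converse is clear.
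\end{proof}

Let $H^2(G,\R)$ be the space of solutions of
\begin{equation}\label{two}
c(x,y)+c(xy,z)=c(x,yz)+c(y,z)
\end{equation}
modulo the functions $c_f$. Let $H^2_c(G,\R)$ be the space of continuous solutions modulo the $c_\varphi$ with $\varphi\in C(G)$. Since $c_f=c_\varphi$ means that $f-\varphi$ is additive, Lemma \ref{LemEllis} gives the following criterion.

\begin{pro}\label{criterion}
The map $f\mapsto[c_f]$ induces an isomorphism
$$
\D(G)\big/\big(C(G)+\Hom(G,\R)\big)\ \simeq\ \ker\big(H^2_c(G,\R)\to H^2(G,\R)\big).
$$
\end{pro}

The first two cases of the next proposition are those of \cite{C}, \cite{CK}.

\begin{pro}\label{suff}
The group $G$ has the difference property if it is compact, or abelian, or $\sigma$-compact with $G'$ closed.
\end{pro}
\begin{proof}
Let $f\in\D(G)$, with $f(e)=0$. If $G$ is compact, put $\varphi(x)=\int_Gc_f(x,z)\,dz$, using normalized Haar measure. Integrating (\ref{two}) in $z$ gives $c_f=-c_\varphi$, so $f+\varphi$ is additive.

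In the other two cases let $E$ be the locally compact group (\ref{ext}). The function $\sigma(s,x)=s-f(x)$ is additive on $E$, and $E'$ is the graph of $f$ over $G'$. We claim that $f$ is continuous on $G'$. This is trivial if $G$ is abelian. If $G$ is $\sigma$-compact, then $E'$ is a countable union of compact sets. Their projections cover the locally compact group $G'$, so by Baire's theorem one of them has an interior point in $G'$. On that projection $f$ has a compact graph and is therefore continuous. Continuity of the differences carries this to every point of $G'$.

It follows that $E'$ is closed, and that $\sigma$ defines a continuous additive function on the closed subgroup $(\R\times G')/E'$ of the locally compact abelian group $E/E'$. Such a function has a continuous additive extension to the whole group \cite[\S 24]{HR}, which we regard as a function $\tau$ on $E$. Now $\tau-\sigma$ is additive and vanishes on $\R\times\{e\}$, so it comes from some $H\in\Hom(G,\R)$. Evaluating at $(0,x)$ we get $f(x)=H(x)-\tau(0,x)$.
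\end{proof}

For connected groups this sufficient condition is also necessary. The proof relies on Iwasawa's splitting theorem, in the form given in \cite{HM1}: for a connected locally compact group $G$ there are a compact normal subgroup $K$, a simply connected Lie group $L$, and a continuous open surjective homomorphism $q:K\times L\to G$ with discrete kernel such that $q(k,e)=k$.

\begin{teo}\label{connected}
A connected locally compact group $G$ has the difference property if and only if $G'$ is closed.
\end{teo}
\begin{proof}
As $G$ is $\sigma$-compact, one implication is in Proposition \ref{suff}. Suppose that $G$ has the difference property. Take $K,L,q$ as above, and write $P=K\times L$ and $\Lambda=\ker q$. Since $K$ is compact and $q$ is injective on it, $\Lambda$ projects isomorphically onto a discrete normal subgroup of $L$. Hence $\Lambda$ is finitely generated and abelian.

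We first check that $P'=K'\times L'$ is closed. The group $L'$ is closed because $L$ is simply connected. The closure $C$ of $q(L)$ is normal in $G$, centralizes $K$, and satisfies $KC=G$. Thus $K/(K\cap C)\simeq G/C$ is connected, so $K=K_0(K\cap C)$, where $K_0$ is the identity component. Therefore $K'=K_0'$, which is closed by Got\^o's theorem on compact connected groups \cite[Theorem 9.2]{HM2}.

Let $\bar\Lambda$ be the image of $\Lambda$ in $P/P'$. We claim that every additive function on $\bar\Lambda$ has a continuous additive extension to $P/P'$. Since $\R$ is divisible, it has some additive extension, which we view as a function $a$ on $P$. A partition of unity on $G$, subordinate to evenly covered open sets, yields a continuous $\theta\geq0$ on $P$ such that $\sum_{\lambda\in\Lambda}\theta(p\lambda)=1$, the sum being locally finite. The function
$$
\psi(p)=-\sum_{\lambda\in\Lambda}\theta(p\lambda)\,a(\lambda)
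$$
is continuous and satisfies $\psi(p\lambda)=\psi(p)+a(\lambda)$. So $a-\psi=f\circ q$ for some $f:G\to\R$. Since $c_{f\circ q}=-c_\psi$ is continuous, $f\in\D(G)$, and by hypothesis $f=\varphi+H$. Then
$$
a-H\circ q=\psi+\varphi\circ q
$$
is both additive and continuous, and it agrees with $a$ on $\Lambda$. This proves the claim.

The finitely generated abelian group $\bar\Lambda$ admits a homomorphism to some $\Z^r$ with finite kernel. By the claim this homomorphism is continuous. So $\bar\Lambda$ is discrete, hence closed in $P/P'$. Thus $\Lambda P'$ is closed in $P$, and $G'=q(P')$ is closed in $G$.
\end{proof}

\begin{rem}[Counterexamples]\label{examples}
\rm Let $G$ be the product of the Heisenberg group (\ref{heis}) and a line with coordinate $w$, divided by the central subgroup generated by $(0,0,0,1)$ and $(0,0,1,\sqrt2)$. Choose an additive $A:\R\to\R$ with $A(1)=0$ and $A(\sqrt2)=1$. Then
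$$
f(x,y,z,w)=z-A(w)
$$
is well defined on $G$, and $c_f=xy'$ is continuous. If we had $f=\varphi+H$, then $H$ would vanish on the commutators $(0,0,z,0)$, and so $\varphi(0,0,z,0)=z$. This is impossible, because these points lie in the centre of $G$, which is a compact torus.

The same formula gives a totally disconnected counterexample. Take $x,y,z$ in $\Z$ and $w$ in the $p$-adic integers $\Z_p$, divide by the subgroup generated by $(0,0,1,1)$, and choose an additive $A:\Z_p\to\R$ with $A(1)=1$.
\end{rem}

\section{The Erd\H{o}s--Laczkovich decomposition}

Here $G$ is locally compact and second countable, and measurability refers to Haar measure.

\begin{defi}[Weak difference property]
The group $G$ has the weak difference property if every $f:G\to\R$ whose left and right differences are all measurable can be written as $\varphi+H+S$, with $\varphi$ measurable, $H$ additive, and $\Delta_hS=0$ almost everywhere for each $h\in G$.
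\end{defi}

Fix a probability measure $m$ equivalent to Haar measure, and let $L^0$ be the space of classes of measurable functions, with convergence in $m$-measure. It is a $G$-module under right translations, and left translations act continuously on it too \cite{Mo}. The differences of $f$ need not be integrable, so we normalize them by a nonlinear mean. For $v\in L^0$, let $\mu(v)$ be the unique real number such that
$$
\int_G\arctan\big(v-\mu(v)\big)\,dm=0 .
$$
The integral of $\arctan(v-t)$ is continuous in $(v,t)$ and strictly decreasing in $t$. Hence $\mu$ is continuous, and $\mu(v+t)=\mu(v)+t$ for $t\in\R$.

\begin{teo}\label{measurable}
If all left and right differences of $f:G\to\R$ are measurable, then
$$
f=\varphi+f_0+S,
$$
where $\varphi$ is Borel, $f_0\in\D(G)$, and $\Delta_hS=0$ almost everywhere for each $h\in G$.
\end{teo}
\begin{proof}
Consider the cocycle $b(h)=\Delta_hf\in L^0$. For each $k$, the map $h\mapsto\nabla_kb(h)=\Delta_h(\nabla_kf)$ is continuous, because $\nabla_kf\in L^0$. The common kernel of the operators $\nabla_k$ consists of the constants. By Lemma \ref{LemGraph}, $b$ is continuous modulo constants. So if we define
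$$
f_0(h)=\mu(b(h)),\qquad \beta(h)=b(h)-f_0(h),
$$
then $\beta:G\to L^0$ is continuous. The cocycle identity reads
$$
c_{f_0}(h,k)=\beta(h)+U(h)\beta(k)-\beta(hk).
$$
Thus $c_{f_0}$ is continuous, and $f_0\in\D(G)$.

For $f_1=f-f_0$ we have $\Delta_hf_1=\beta(h)-c_{f_0}(\cdot,h)$, which is a continuous map of $h$ into $L^0$. We may therefore choose a Borel function $B$ on $G\times G$ such that $B(\cdot,h)=\Delta_hf_1$ almost everywhere for each $h$. By Fubini's theorem there is $x_0\in G$ with
$$
B(x_0,hk)=B(x_0,h)+B(x_0h,k)\qquad\textrm{for almost all }(h,k).
$$
Put $\varphi(y)=B(x_0,x_0^{-1}y)$. The last identity says that $\Delta_k\varphi=\Delta_kf_1$ in $L^0$ for almost every $k$. Both sides are continuous in $k$, so this holds for all $k$. It remains to set $S=f_1-\varphi$.
\end{proof}

\begin{cor}\label{weak}
A second countable locally compact group has the weak difference property if and only if it has the difference property. In particular the weak difference property holds if the group is compact or $G'$ is closed, and on a connected group it is equivalent to $G'$ being closed.
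\end{cor}
\begin{proof}
One implication is immediate from Theorem \ref{measurable}. For the other, let $f\in\D(G)$ and write $f=\varphi+H+S$ as in the definition. For each $h$, the identity
$$
f(h)-H(h)=\Delta_h\varphi-c_f(\cdot,h)
$$
holds in $L^0$. The right side is continuous in $h$ by Lemma \ref{LemEllis}, so $f-H$ is continuous. The last assertions follow from Proposition \ref{suff} and Theorem \ref{connected}.
\end{proof}

\section{The one-sided difference property}

Until the corollaries, $G$ is a simply connected Lie group with Lie algebra $\g$. We fix a Levi decomposition $\g=\fr\oplus\fl$, with corresponding decomposition $G=R\rtimes L$, where $\fr$ is the radical. We put $\fn=[\g,\fr]$ and let $N$ be the analytic subgroup with Lie algebra $\fn$. We shall use the following standard facts:
\begin{itemize}
\item $[\g,\g]=\fn\oplus\fl$, and $N$ and $G'=NL$ are closed normal subgroups;
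\item $R/N$ is central in $G/N$;
\item $\fn$ is contained in the largest nilpotent ideal of $\g$, and it acts by nilpotent matrices in every finite-dimensional representation of $\g$.
\end{itemize}

Let $V$ be a Fr\'echet $G$-module and $b:G\to V$ a cocycle. For $X\in\g$, Lemma \ref{LemOne} provides the unique additive map $A_X:\R\to V$, vanishing on $\Q$, such that $b(\exp tX)-A_X(t)$ is continuous in $t$. Uniqueness and (\ref{conj}) give
\begin{equation}\label{rules}
A_{\Ad(g)X}(t)=U(g)A_X(t),\qquad A_{sX}(t)=A_X(st)-tA_X(s).
\end{equation}

These maps account for all the discontinuity of $b$. Indeed, by (\ref{tele}) and canonical coordinates of the second kind, $b$ is continuous on a closed connected subgroup as soon as $A_X=0$ for all $X$ in a basis of its Lie algebra. In the same way, if all the $A_X$ take values in a closed invariant subspace $W$, then $b$ is continuous modulo $W$.

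We study $A_X$ first on $\fn$ and then on $\fl$.

\begin{lem}\label{LemAdd}
If $X$ and $Y$ lie in a nilpotent subalgebra of $\g$, then $A_{X+Y}=A_X+A_Y$.
\end{lem}
\begin{proof}
In a nilpotent Lie algebra the Zassenhaus formula terminates:
$$
\exp t(X+Y)=\exp(tX)\exp(tY)\exp(t^2C_2)\cdots\exp(t^kC_k),
$$
with $C_j$ independent of $t$. Let $p_j(t)$ be the product of the factors preceding $\exp(t^jC_j)$. By (\ref{tele}), the map
$$
t\mapsto A_{X+Y}(t)-A_X(t)-U(\exp tX)A_Y(t)-\sum_{j=2}^kU(p_j(t))A_{C_j}(t^j)
$$
is continuous. It vanishes on $\Q$, hence everywhere. Replace $t$ by $t/n$, multiply by the integer $n$, and let $n\to\infty$. Since $nA_{C_j}(t^j/n^j)=n^{1-j}A_{C_j}(t^j)$, the last sum tends to zero.
\end{proof}

\begin{lem}\label{LemNil}
For each $t$, the map $X\mapsto A_X(t)$ is $\R$-linear on $\fn$. For each $X\in\fn$, the map $A_X$ is a derivation.
\end{lem}
\begin{proof}
Fix $t$ and write $\alpha(X)=A_X(t)$. Suppose that a subalgebra $\fk$ normalizes a nilpotent subalgebra $\fm$. Choose $Z_i\in\fk$ and $Y_i\in\fm$ such that the brackets $[Z_i,Y_i]$ form a basis of $[\fk,\fm]$. Then
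$$
\Phi(s)=\sum_i\big(\Ad(\exp s_iZ_i)Y_i-Y_i\big)
$$
is a local diffeomorphism onto a neighbourhood of $0$ in $[\fk,\fm]$. By Lemma \ref{LemAdd} and (\ref{rules}),
$$
\alpha(\Phi(s))=\sum_i\big(U(\exp s_iZ_i)-1\big)\alpha(Y_i),
$$
which is continuous in $s$. So on $[\fk,\fm]$ the additive map $\alpha$ is continuous, hence linear.

Now let $\fm$ be the largest nilpotent ideal of $\g$, and $\fh$ a Cartan subalgebra of $\fr$. By the above, $\alpha$ is linear on $[\g,\fm]$ and on $[\fh,\fh]$. We have $\fr=\fh+[\fr,\fr]=\fh+\fm$. By complete reducibility we also have $[\fl,\fr]=[\fl,[\fl,\fr]]\subset[\g,\fm]$. Therefore
$$
\fn=[\g,\fm]+[\fh,\fh].
$$
As $\alpha$ is additive on $\fm\supset\fn$, it is linear on $\fn$. The second rule in (\ref{rules}) now becomes $sA_X(t)=A_X(st)-tA_X(s)$.
\end{proof}

The compact simple factors of $\fl$ contain no nonzero nilpotent elements, and need a separate argument.

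\begin{lem}\label{LemSU2}
Let $X,Y,Z\in\g$ satisfy $[X,Y]=Z$, $[Y,Z]=X$, $[Z,X]=Y$. Put $B(\theta)=A_X(\theta)-\frac{\theta}{\pi}A_X(\pi)$. Then
$$
D(t)=(1+t^2)B(\arctan t)
$$
is a derivation.
\end{lem}
\begin{proof}
The triple defines a homomorphism $SU(2)\to G$, so we may assume that $G=SU(2)$. By the Peter--Weyl and Hahn--Banach theorems, the continuous equivariant linear maps from $V$ to finite-dimensional irreducible real modules separate points. So we may also assume that $V$ is such a module, and that $B\neq0$.

Then $\exp(\R X)$ has a nonzero fixed vector, so $-1=\exp(2\pi X)$ acts trivially. It follows that $b(-1)=0$, and $b$ is a cocycle of $SO(3)$. The module $V$ has dimension $2\ell+1$, and the fixed space of each circle subgroup is a line. We have $\ell\neq0$, since $SO(3)$ has no nonzero additive functions.

Let $O_u(\theta)$ be the rotation by the angle $\theta$ about the unit vector $u$, and write $O_i=O_{e_i}$, with $\exp(\theta X)$ acting as $O_1(\theta)$. Choose a nonzero vector $P(e_1)$ fixed by $O_1$, and set $P(ge_1)=U(g)P(e_1)$. Then $B(\theta)=a(\theta)P(e_1)$, where $a:\R\to\R$ is additive, nonzero, and $a(\pi)=0$. In particular $a$ is unbounded near $0$. By (\ref{conj}),
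\begin{equation}\label{circle}
\theta\mapsto b(O_u(\theta))-a(\theta)P(u)\quad\textrm{is continuous, for every }u.
\end{equation}

We first show that $\ell=1$. The map $E(\alpha,\beta,\gamma)=O_1(\alpha)O_3(\beta)O_1(\gamma)$ is a local diffeomorphism where $\sin\beta\neq0$. By (\ref{tele}) and (\ref{circle}), $b(E(\alpha,\beta,\gamma))$ is the sum of a continuous function of the three angles and an element of
$$
W(\alpha,\beta)=\operatorname{span}\big\{P(e_1),\ P(O_1(\alpha)e_3),\ P(O_1(\alpha)O_3(\beta)e_1)\big\}.
$$
Among the pairs with $\sin\beta\neq0$, choose $(\alpha_0,\beta_0)$ for which this space has the largest dimension. The orthogonal projection $\Pi(\alpha,\beta)$ onto $W(\alpha,\beta)^\perp$ is then continuous near $(\alpha_0,\beta_0)$. Given $u$, for small $\theta$ we can write
$$
O_u(\theta)E(\alpha_0,\beta_0,0)=E(\alpha(\theta),\beta(\theta),\gamma(\theta))
$$
with continuous angles starting at $(\alpha_0,\beta_0,0)$. Apply $b$ to both sides and project. We find that $a(\theta)\,\Pi(\alpha(\theta),\beta(\theta))P(u)$ is continuous near $\theta=0$. As $a$ is unbounded there, $\Pi(\alpha_0,\beta_0)P(u)=0$. The vectors $P(u)$ span $V$, so $\dim V\leq3$.

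We may thus take $V=\R^3$ and $P(u)=u$. On a finite group every cocycle with values in a real vector space is a coboundary. Subtracting a coboundary, which does not change $a$, we may assume that $b$ vanishes on the rotation group of the cube. Then $\kappa(\theta)=b(O_i(\theta))-a(\theta)e_i$ is a continuous cocycle of $\R$ with $\kappa(\pi/2)=0$. From
$$
(O_i(\pi/2)-1)\kappa(\theta)=(O_i(\theta)-1)\kappa(\pi/2)=0
$$
we see that $\kappa$ takes values in $\R e_i$. So it is additive, and hence zero. That is, $b(O_i(\theta))=a(\theta)e_i$ for $i=1,2,3$.

For $\alpha,\beta\in(0,\pi/2)$ consider the two factorizations
$$
g=O_1(\alpha)O_2(\beta)=O_3(\gamma)O_1(\theta)O_3(\gamma'),
$$
where $\theta\in(0,\pi/2)$ and $\cos\theta=\cos\alpha\cos\beta$. They give
\begin{align*}
b(g)&=a(\alpha)e_1+a(\beta)O_1(\alpha)e_2=a(\gamma)e_3+a(\theta)O_3(\gamma)e_1+a(\gamma')ge_3,\\
e_3\times ge_3&=\sin\alpha\cos\beta\ e_1+\sin\beta\ e_2=\sin\theta\ O_3(\gamma)e_1 .
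\end{align*}
Taking the scalar product of these two vectors and dividing by $\cos\theta$, we obtain
$$
a(\theta)\tan\theta=a(\alpha)\tan\alpha+a(\beta)\tan\beta .
$$
Hence $\cos\theta\mapsto-a(\theta)\tan\theta$ extends from $(0,1)$ to a homomorphism $\chi$ of the multiplicative group $(0,\infty)$ into $\R$. The function $d(s)=s\chi(s)$ satisfies the Leibniz rule. Since $a(\pi/2)=0$, for $\theta\in(0,\pi/2)$ we have
$$
d(\cos\theta)=-a(\theta)\sin\theta,\qquad d(\sin\theta)=a(\theta)\cos\theta .
$$
So $d(\cos^2\theta)+d(\sin^2\theta)=0$, that is, $d(s)+d(1-s)=0$ on $(0,1)$. For $s,t>0$ the Leibniz rule then gives
$$
d(s)+d(t)=d(s+t)+(s+t)\Big(d\big(\tfrac{s}{s+t}\big)+d\big(\tfrac{t}{s+t}\big)\Big)=d(s+t).
$$
The odd extension of $d$ is therefore a derivation. Finally $d(\tan\theta)=(1+\tan^2\theta)a(\theta)$, so $D(t)=d(t)e_1$.
\end{proof}

We now choose coordinates on $L$. Call $X\in\fl$ \emph{of nilpotent type} if $[T,X]=X$ for some $T\in\fl$, and \emph{of compact type} if it belongs to a triple in $\fl$ as in Lemma \ref{LemSU2}. These elements span an ideal. This ideal meets every simple factor, since a noncompact one has restricted root vectors and a compact one contains $\mathfrak{su}(2)$. So they span $\fl$.

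The algebra $\fl$ has a basis with rational structure constants \cite{Bo}. In this basis, the existence of another basis whose elements have prescribed types is expressed by a finite system of polynomial equations and inequations over $\Q$. By Tarski's transfer principle, such a system has a solution in the real closed field $\F$ if it has one in $\R$. We can thus fix a basis $X_1,\dots,X_c$ of $\fl$, with structure constants in $\F$, each of whose elements is of one of the two types. We set
$$
\begin{array}{lll}
\gamma_i(t)=\exp(tX_i), & r_i(t)=1 & \textrm{(nilpotent type)},\\[2pt]
\gamma_i(t)=\exp\big(4\arctan(t)X_i\big),\quad & r_i(t)=4/(1+t^2)\quad & \textrm{(compact type)}.
\end{array}
$$
Write $\Ad_\fl$ and $\ad_\fl$ for the matrices of the adjoint action on $\fl$ in this basis. For the first type $\ad_\fl X_i$ is nilpotent. For the second it is semisimple with eigenvalues in $\frac{\sqrt{-1}}{2}\Z$. In both cases $\Ad_\fl\gamma_i(t)$ is a rational function of $t$ over $\F$, and
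\begin{equation}\label{logder}
\Big(\frac{d}{dt}\Ad_\fl\gamma_i(t)\Big)\Ad_\fl\gamma_i(t)^{-1}=r_i(t)\ad_\fl X_i .
\end{equation}

\begin{lem}\label{LemLevi}
There are derivations $\delta_1,\dots,\delta_c:\R\to V$ such that
\begin{itemize}
\item[i)] $b(\gamma_i(t))-r_i(t)\delta_i(t)$ is continuous in $t$, and each $\delta_i(t)$ is a linear combination of values of $A_{X_i}$;
\item[ii)] for each $t$, the linear map $\fl\to V$ sending $X_i$ to $\delta_i(t)$ is $L$-equivariant.
\end{itemize}
\end{lem}
\begin{proof}
If $X_i$ is of compact type, the derivation of Lemma \ref{LemSU2} satisfies i). If $[T,X_i]=X_i$, take $\delta_i=A_{X_i}$. For $s>0$, (\ref{rules}) gives
$$
U\big(\exp((\log s)T)\big)\delta_i(t)=\delta_i(st)-t\delta_i(s).
$$
For rational $s$ the right side equals $s\delta_i(t)$. The left side is continuous in $s$, so it equals $s\delta_i(t)$ for all $s>0$. Hence $\delta_i$ is a derivation.

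It suffices to prove ii) for those $g\in L$ such that $\Ad_\fl g$ has entries in $\F$. They form a subgroup containing $\gamma_j(\Q)$ for all $j$, which is therefore dense. Fix such a $g$ and an index $i$. For small $t$,
\begin{equation}\label{factor}
g\gamma_i(t)g^{-1}=\gamma_1(\tau_1(t))\cdots\gamma_c(\tau_c(t)),
\end{equation}
with $\tau$ smooth and $\tau(0)=0$. Apply $\Ad_\fl$ and select $c$ matrix entries that are local coordinates on $L$ at $e$. This gives $\Phi(t)=\Psi(\tau(t))$, where $\Phi$ and $\Psi$ are rational over $\F$ and $\Psi'(0)$ is invertible. Comparing (\ref{chain}) with the ordinary chain rule, we get
$$
\delta(\tau_j(t))=\tau_j'(t)\,\delta(t)
$$
for every derivation $\delta$ and all small $t$.

Now apply $b$ to (\ref{factor}), using (\ref{tele}), (\ref{conj}) and i). If $p_j(t)$ is the product of the first $j-1$ factors on the right of (\ref{factor}), we find that
$$
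r_i(t)U(g)\delta_i(t)-\sum_jr_j(\tau_j(t))\,\tau_j'(t)\,U(p_j(t))\delta_j(t)
$$
is continuous near $t=0$. It vanishes at rational $t$, hence for all small $t$. Given any real $t$, evaluate it at $t/n$, multiply by $n$ and let $n\to\infty$:
$$
r_i(0)U(g)\delta_i(t)=\sum_jr_j(0)\tau_j'(0)\,\delta_j(t).
$$
On the other hand, differentiating (\ref{factor}) at $t=0$ gives $r_i(0)\Ad(g)X_i=\sum_jr_j(0)\tau_j'(0)X_j$. This proves ii).
\end{proof}

The last lemma lets us pass from one normal subgroup to the next.

\begin{lem}\label{LemInv}
If $b$ is continuous on $N$, then the values of all the $A_X$ are fixed by $R$. If $b$ is continuous on $G'$, they are fixed by $G$.
\end{lem}
\begin{proof}
Let $y\in R$ in the first case and $y\in G$ in the second. For $h\in G$, the commutator $k(h)=y^{-1}h^{-1}yh$ lies in the subgroup on which $b$ is continuous. Applying $b$ to $yh=hy\,k(h)$, we get
$$
(U(y)-1)b(h)=(U(h)-1)b(y)+U(hy)b(k(h)),
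$$
which is continuous in $h$. So $(U(y)-1)A_X$ is continuous, and since it vanishes on $\Q$ it is zero.
\end{proof}

We can now describe $\D_r(G)$.

\begin{teo}\label{main}
Let $G$ be a simply connected Lie group and $d=\dim[\g,\g]$. There are a continuous representation $\rho:G\to GL_m(\R)$ and linear functionals $\lambda_1,\dots,\lambda_d$ on $m\times m$ matrices with the following property. A function $f:G\to\R$ has continuous right differences if and only if
\begin{equation}\label{struct}
f=\varphi+H+\sum_{j=1}^d\lambda_j\circ z_{\rho,D_j}
\end{equation}
with $\varphi\in C(G)$, $H\in\Hom(G,\R)$ and $D_1,\dots,D_d\in\Der(\R)$. The derivations are uniquely determined by $f$, so that
$$
\D_r(G)\big/\big(C(G)+\Hom(G,\R)\big)\ \simeq\ \Der(\R)^d .
$$
\end{teo}
\begin{proof}
Let $Y_1,\dots,Y_n$ be a basis of $\fn$, so that $d=n+c$. By Ado's theorem $G$ has a representation $\rho_1$ with injective differential. Let $\rho_2$ be the projection $G\to L$ followed by $\Ad_\fl$, and put $\rho=\rho_1\oplus\rho_2$. For $j\leq n$, choose $\lambda_j$ depending only on the first block, such that $\lambda_j(d\rho_1(Y_i))$ is $1$ if $i=j$ and $0$ otherwise. For $j\leq c$, choose $\lambda_{n+j}$ depending only on the second block and dual in the same way to the matrices $\ad_\fl X_i$. We abbreviate $F_{j,D}=\lambda_j\circ z_{\rho,D}$. By (\ref{zcoc}), every function of the form (\ref{struct}) lies in $\D_r(G)$.

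We evaluate these functions on the chosen curves. The matrix $M=d\rho_1(Y_i)$ is nilpotent, so
$$
D(e^{tM})e^{-tM}=D(t)M+\sum_k\frac{t^k}{k!}D(M^k)e^{-tM},
$$
and the last sum is a polynomial in $t$. Thus, for $i,j\leq n$,
\begin{equation}\label{val1}
F_{j,D}(\exp tY_i)=\textrm{(a polynomial in $t$)}+\begin{cases}D(t)&\textrm{if }i=j,\\0&\textrm{if }i\neq j.\end{cases}
\end{equation}
For $i,j\leq c$, the function $F_{n+j,D}$ is constant on the cosets of $R$ and vanishes on $R$. By (\ref{chain}) and (\ref{logder}),
\begin{equation}\label{val2}
F_{n+j,D}(\gamma_i(t))=\begin{cases}r_i(t)D(t)&\textrm{if }i=j,\\0&\textrm{if }i\neq j.\end{cases}
\end{equation}

To prove uniqueness, suppose that $\sum_jF_{j,D_j}=\varphi+H$. Since $H$ vanishes on $G'$, the sum is continuous on $G'$. By (\ref{val1}) the derivations $D_1,\dots,D_n$ are continuous, hence zero. Then (\ref{val2}) gives the same conclusion for $D_{n+1},\dots,D_d$.

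To prove existence, let $f\in\D_r(G)$. We apply the preceding lemmas to $V=C(G)$ and $b(h)=\Delta_hf$, noting that
$$
b(h)(e)=f(h)-f(e),\qquad v(g)=(U(g)v)(e)\quad\forall\ v\in V .
$$
The argument has three steps. In the first two we modify $f$, and $b$, $A_X$, $\delta_i$ always refer to the current function.

\emph{First step: the subgroup $N$.} By Lemma \ref{LemNil}, $D_i(t)=A_{Y_i}(t)(e)$ is a real derivation, and $f(\exp tY_i)-D_i(t)$ is continuous. Subtract $\sum_{i\leq n}F_{i,D_i}$ from $f$. By (\ref{val1}), the new function is continuous along every curve $\exp(tY_i)$. So now $A_{Y_i}(t)(e)=0$ for all $i$, and by linearity $A_Y(t)(e)=0$ for all $Y\in\fn$. Since $\fn$ is an ideal, (\ref{rules}) gives
$$
A_Y(t)(g)=A_{\Ad(g)Y}(t)(e)=0\qquad\forall\ g\in G,\ Y\in\fn .
$$
Therefore $b$ is continuous on $N$.

\emph{Second step: the subgroup $L$.} Let $\delta_i$ be as in Lemma \ref{LemLevi}, and put $D_{n+i}(t)=\delta_i(t)(e)$. Subtract $\sum_{i\leq c}F_{n+i,D_{n+i}}$ from $f$, which does not change $b$ on $N$. By (\ref{val2}), the new function is continuous along every $\gamma_i$, so now $\delta_i(t)(e)=0$ for all $i$. By Lemma \ref{LemLevi} ii), the functions $\delta_i(t)$ vanish on $L$. By Lemma \ref{LemInv} and Lemma \ref{LemLevi} i), they are invariant under right translations by $R$. As $G=LR$, they vanish identically. So $b$ is continuous along every $\gamma_i$, hence on $L$ by (\ref{tele}), and hence on $G'=NL$.

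\emph{Third step: the whole group.} By Lemma \ref{LemInv}, every $A_X(t)$ is now a constant function, so $b$ is continuous modulo constants. This means that
$$
h\mapsto b(h)-b(h)(e)=c_f(\cdot,h)+f(e)
$$
is a continuous map from $G$ to $C(G)$. Thus $c_f$ is continuous and $f\in\D(G)$. Since $G'$ is closed, Proposition \ref{suff} gives $f=\varphi+H$.
\end{proof}

A function on a connected Lie group has continuous right differences exactly when its lift to the universal cover does, so Theorem \ref{main} describes these functions too. In the semisimple case the formula descends to the group itself.

\begin{cor}
On a connected semisimple Lie group $G$, such as $SO(3)$, every function with continuous right differences has a unique expression
$$
f(x)=\varphi(x)+\sum_{j=1}^{\dim G}\lambda_j\big(D_j(\Ad x)(\Ad x)^{-1}\big),
$$
with $\varphi$ continuous and $D_j\in\Der(\R)$. Here matrices refer to the basis $X_i$, and the $\lambda_j$ are fixed functionals dual to the $\ad X_i$.
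\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the lift of $f$. We have $n=0$, and $H=0$ because the cover is perfect. The sum descends to $G$, and therefore so does $\varphi$.
\end{proof}

\begin{cor}
A connected locally compact group has the one-sided difference property if and only if it is abelian.
\end{cor}
\begin{proof}
The abelian case is in Proposition \ref{suff}. If $G$ is not abelian, then by the Gleason--Yamabe theorem it has a non-abelian Lie quotient $\tilde G/\Lambda$, with $\tilde G$ simply connected and $\Lambda$ discrete. Take $\rho$ and $\lambda_1$ from Theorem \ref{main} for $\tilde G$. Choose a nonzero $D\in\Der(\R)$ that vanishes on the countably many entries of the matrices in $\rho(\Lambda)$. By (\ref{zcoc}), the function $\lambda_1\circ z_{\rho,D}$ descends to $\tilde G/\Lambda$, and its pullback $f$ to $G$ lies in $\D_r(G)$.

By Proposition \ref{suff} and the uniqueness in Theorem \ref{main}, some left difference of $\lambda_1\circ z_{\rho,D}$ is discontinuous. Quotient maps are open, so the same holds for $f$. Hence $f\notin C(G)+\Hom(G,\R)$.
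\end{proof}

Finally, the lemmas of this section were proved for arbitrary Fr\'echet modules, and they locate the discontinuity of any cocycle in finite-dimensional submodules.

\begin{cor}\label{auto}
Let $G$ be a connected Lie group, and $V$ a Fr\'echet $G$-module with no nonzero finite-dimensional invariant subspace. Then every cocycle $b:G\to V$ is continuous. Equivalently, every affine action of $G$ on $V$ with linear part $U$ is continuous.
\end{cor}
\begin{proof}
We may assume that $G$ is simply connected. For each $t$, the set $\{A_Y(t):Y\in\fn\}$ is a finite-dimensional invariant subspace, by Lemma \ref{LemNil} and (\ref{rules}). It is therefore zero, and $b$ is continuous on $N$. Next, the span of $\delta_1(t),\dots,\delta_c(t)$ is $L$-invariant by Lemma \ref{LemLevi} and fixed by $R$ by Lemma \ref{LemInv}. So it is zero as well, and $b$ is continuous on $G'$. By Lemma \ref{LemInv} every $A_X(t)$ is then fixed by $G$, hence zero, and $b$ is continuous.
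\end{proof}

\end{document}
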